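\documentclass[prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\let\f\tfrac
\def\FP{\mathop{\rm FP}}

\begin{document}

\title{Scalar self-force on circular orbits of a Reissner-Nordstr\"om black hole\\ beyond the 7.5 post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a scalar charge on a circular geodesic of a Reissner-Nordstr\"om black hole of generic charge, the regularized field and the self-force are known analytically through $O(y^{15/2})$, where $y=(M\Omega)^{2/3}$. We extend the field and the dissipative force through $O(y^{19/2})$, and the conservative force through $O(y^{21/2})$, for every $|Q|\le M$. The results come from a procedure valid to all post-Newtonian orders, in which the infinite multipole sum reduces to finitely many residues. We also show that the next coefficient of the field, at $O(y^{10})$, diverges logarithmically as $|Q|\to M$. Our expansion therefore contains every order at which the extremal case is a limit of the generic one.
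\end{abstract}

\maketitle

\section{Introduction}

A scalar charge orbiting a black hole is acted on by its own field. This is the simplest self-force problem, and the usual test of methods meant for the gravitational one \cite{Barack}. For circular geodesics of frequency $\Omega$ one expands in $y=(M\Omega)^{2/3}$. As in Ref.~\cite{BCG}, we call a term of order $y^n$ an $n$th post-Newtonian ($n$PN) term.

For a Reissner-Nordstr\"om (RN) black hole of generic charge, the best analytical results we know are those of Bini, Carvalho and Geralico \cite{BCG}. They give the regularized field and both components of the force through 7.5PN order. Castillo, Vega and Wardell \cite{CVW} computed the force numerically and found a disagreement for $Q\ne0$. The current arXiv version of Ref.~\cite{BCG} corrects an error in the original, and our comparisons refer to that version.

The two limiting cases have been studied separately. In the Schwarzschild case, Hikida et al.\ \cite{Hikida} used an 18PN expansion to evaluate the radial force numerically, and printed it through $O(y^6)$. Di Russo et al.\ \cite{DFOR} derived PN expansions directly in the extremal geometry. We claim no priority at these two values of the charge.

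Here we obtain, for arbitrary charge, the field through 9.5PN, the radial force through 10.5PN and the temporal force through 9.5PN. We also determine which transcendental numbers can occur at any order, and locate the first order at which the extremal limit fails.

Several ingredients are known. The splitting of the Green function into products of Floquet solutions is due to Ref.~\cite{Hikida}, and the connection coefficients have the structure found by Mano, Suzuki and Takasugi (MST) \cite{MST}. The third-order equation for a product of solutions goes back to Appell \cite{Appell}. The use of non-integer $l$, with spurious poles in the near and far zones, is familiar from scattering problems \cite{BBITZ}. We combine these so that no low multipole has to be solved separately.

As in Ref.~\cite{BCG}, the PN series is defined by expanding each multipole and then summing. We make no statement about its convergence.

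\section{Scalar charge on a circular geodesic}

We set the black hole mass and the scalar charge to one, and define
\beq
w=Q^2,\qquad K=\kappa^2=1-w,\qquad x=r-1,\qquad \Delta=r^2-2r+w=x^2-K .
\eeq
The metric has $-g_{tt}=1/g_{rr}=\Delta/r^2$. A circular geodesic of radius $r$ satisfies
\beq\label{geo}
\Omega^2=y^3=\frac{r-w}{r^4},\qquad z\equiv\frac1{U^t}=\Big(1-\frac3r+\frac{2w}{r^2}\Big)^{1/2},
\eeq
so that $x=1/y-1-w/3-2w^2y/9-\dots$.

The minimally coupled field obeys $\Box\psi=-4\pi\varrho$. Its $(l,m)$ mode has frequency $\omega=m\Omega$. With $a=\omega^2$, the homogeneous radial equation is
\beq\label{rad}
(\Delta R')'+\big[a\,r^4/\Delta-l(l+1)\big]R=0 .
\eeq
Let $R_{\rm in}$ be ingoing at the horizon and $R_{\rm up}$ outgoing at infinity. Put $L=2l+1$, $s=L^2$ and
\beq
h=\frac{L\,R_{\rm in}R_{\rm up}}{\Delta\,(R_{\rm in}'R_{\rm up}-R_{\rm in}R_{\rm up}')},\qquad
p_{lm}=\frac{4\pi}{L}|Y_{lm}(\pi/2,0)|^2=\frac1{4^l}\binom{l+m}{\frac{l+m}2}\binom{l-m}{\frac{l-m}2},
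\eeq
with $p_{lm}=0$ for odd $l+m$. Changing the sign of $m$ conjugates $h$, so from now on $\omega=|m|\Omega$.

The mode-sum prescription \cite{Barack,BCG} gives
\beq\label{obs}
\psi^{\rm reg}=z\,\Phi,\qquad F_r=\frac z2\,\frac{\partial\Phi}{\partial x}\Big|_\Omega,\qquad
F_t=-\Omega F_\phi=z\sum_{lm}p_{lm}\,\omega\,{\rm Im}\,h,
\eeq
where
\beq
\Phi(x,\Omega)=\sum_{l=0}^\infty\Big[\sum_m p_{lm}\,{\rm Re}\,h-B\Big]
\eeq
and $B$ is the large-$l$ limit of the inner sum. The expression for $F_r$ holds because the average of the two one-sided derivatives of the Green function is half the derivative of its coincidence value.

We therefore keep $x$ and $\Omega$ independent. We give the monomial $a^kx^N$ the \emph{weight} $n=3k-N$, since it is $O(y^n)$ on the orbit.

\section{The regularized field}

\subsection{Generic multipole order}

For non-integer $L$, Eq.~\eqref{rad} has two Floquet solutions in $|x|>\kappa$. They are $R_+=x^\nu(\dots)$ and $R_-=x^{-\nu-1}(\dots)$, where the brackets are Laurent series with constant term one and $\nu\to l$ as $\omega\to0$. Put $\lambda=2\nu+1$ and $W=\Delta(R_+'R_--R_+R_-')$. Writing $R_{\rm in}\propto R_++\beta R_-$ and $R_{\rm up}\propto R_-+\alpha R_+$, we have
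\beq\label{split}
h=\frac LW\Big[R_+R_-+\frac{\alpha R_+^2+\beta R_-^2+2\alpha\beta R_+R_-}{1-\alpha\beta}\Big].
\eeq
We call the first term the local part.

Any product $g$ of two solutions obeys
\[
(\Delta(\Delta g')')'-4Ug'-2U'g=0,\qquad U=l(l+1)\Delta-ar^4 .
\]
For $g=\sum_N g_Nx^{N-1}$ this becomes
\begin{align}\label{rec}
N(s-N^2)g_N={}&(N+1)K[s-1-2(N+1)^2]g_{N+2}+(N+1)(N+2)(N+3)K^2g_{N+4}\nonumber\\
&+4a\big[(N-1)g_{N-2}+(4N-2)g_{N-1}+6Ng_N+(4N+2)g_{N+1}+(N+1)g_{N+2}\big].
\end{align}
Let $g_N=\sum_ke_{k,N}a^k$ be the solution with $g_0=1$ and $e_{k,N}=0$ for $N>2k$. It is found by raising $k$ and, at each $k$, lowering $N$. Appendix~\ref{A} fixes the normalization:
\beq\label{loc}
\frac{LR_+R_-}{W}=\frac{\partial\lambda}{\partial L}\sum e_{k,N}a^kx^{N-1}\equiv\sum h_{k,N}(s)\,a^kx^{N-1},\qquad
\lambda=L-\frac{2aE+a^2G}{L}+O(a^3).
\eeq
With $D_j=1/(s-j^2)$ and $p_0=12+\f{11}4K$,
\begin{align}
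E&=6+\f32K+\f12KD_2,\nonumber\\
G&=\f12p_0^2D_0+64(1+K)D_1+(4+43K+\f{309}{64}K^2)D_2+(24K+\f{95}{16}K^2)D_2^2+K^2D_2^3+\f9{64}K^2D_4 .\label{EG}
\end{align}
This determines all $h_{k,N}$ of weight $n\le8$. We write $E_j$ and $G_j$ for the values at $L=j$. In particular
\[
E_3=6+\f85K,\qquad E_5=6+\f{32}{21}K,\qquad E_7=6+\f{68}{45}K .
\]

The square $R_+^2$ is proportional to $x^{\lambda-1}\Theta(\lambda)$, where $\Theta=\sum t_{k,N}(\lambda)a^kx^N$ has constant term one. Its coefficients obey Eq.~\eqref{rec} with $N\to N+\lambda$ in the numerical factors. They are listed in Appendix~\ref{A}. There we also show that, for $\kappa>0$, with $\epsilon=2\omega$ and $\tau=\omega(1+K)/\kappa$,
\begin{align}
T\equiv\frac{L\alpha R_+^2}{W}&=\frac{\pi L}{2x}\frac{(\omega x/2)^\lambda}{\Gamma(1+\lambda/2)^2}\,(1-\f23\pi^2a)\,{\cal N}\,\Theta(\lambda)\,\big[ie^{\pi\epsilon}+\cosh\pi\epsilon\tan\pi\nu-\sinh\pi\epsilon\cot\pi\nu\big],\label{T}\\
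H\equiv\frac{L\beta R_-^2}{W}&=\frac{L}{2x}\Big(\frac{2\kappa}x\Big)^\lambda\frac{\Gamma(\nu+1)^4}{\Gamma(\lambda+1)^2}\,[1+O(a)]\,\Theta(-\lambda)\Big[i(\epsilon+\tau)+\frac{\tan\pi\nu}\pi-\pi\epsilon\tau\cot\pi\nu\Big].\label{H}
\end{align}
The $O(a)$ terms in Eq.~\eqref{H} are regular at odd $\lambda$. With $\Psi$ the digamma function,
\beq
{\cal N}=1+a\big[\f23\pi^2-4\Psi'(\nu+1)+Kc(\lambda)\big]+O(a^2),\qquad c(\lambda)=\frac{(\lambda+1)(\lambda^2-\lambda-4)}{4(\lambda-2)(\lambda+2)^2}.
\eeq

\subsection{Physical multipoles}

The separate terms of Eq.~\eqref{split} have poles at the physical values $L=j$, with $j$ odd. Fix $j\ge3$ and let $L$ run over the circle $|L-j|=1/2$. There is no resonance on this circle, so Eq.~\eqref{split} can be expanded uniformly on it.

The functions $R_{\rm in}$ and $R_{\rm up}$ are entire in $L$. On the circle, their Wronskian equals, up to a factor $1+o(1)$, a product of powers and Gamma functions with no zeros or poles in the disc. By Rouch\'e's theorem the Wronskian has no zeros in the disc for small $\omega$, so $h$ is analytic there. Cauchy's formula then gives
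\beq\label{FP}
h\big|_{L=j}=\FP h,
\eeq
where $\FP$ takes the coefficient of $(L-j)^0$ in each term of the generic-$L$ expansion.

The static modes, which include $l=0$, have $h=LP_l(x/\kappa)Q_l(x/\kappa)/\kappa$. They are given exactly by the local terms with $k=0$.

\subsection{Summing the local part}

The sum over $m$ replaces $a^k$ by $\Omega^{2k}\mu_k(s)$, where $\mu_k=\sum_mp_{lm}m^{2k}$. Since $\sum_mp_{lm}e^{im\theta}=P_l(\cos\theta)$,
\beq
\mu_k(s)=\sum_{i=1}^k\frac{b_{k,i}}{16^i}\binom{2i}i\prod_{q=1}^i\big[s-(2q-1)^2\big],\qquad b_{k,i}=b_{k-1,i-1}+i^2b_{k-1,i},\quad b_{1,1}=1 .
\eeq
Thus $\mu_0=1$, $\mu_1=(s-1)/8$ and $\mu_2=(s-1)(3s-11)/128$.

Equation~\eqref{rec} gives $h_{k,N}=O(s^{-k})$. Hence $\mu_kh_{k,N}$ tends to a constant, which is its contribution to $B$, and the remainder is a finite sum of partial fractions $D_j^p$. Their finite parts are summed over $l$ by means of $\sum_l(s-\zeta)^{-1}=\pi\tan(\frac\pi2\sqrt\zeta)/(4\sqrt\zeta)$:
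\beq\label{sums}
\begin{array}{c|ccccc}
&p=1&p=2&p=3&p=4&p=5\\\hline
j=0&\frac{\pi^2}8&\frac{\pi^4}{96}\\[3pt]
j>0\ \text{even}&0&\frac{\pi^2}{16j^2}&-\frac{3\pi^2}{64j^4}&\frac{5\pi^2}{128j^6}+\frac{\pi^4}{768j^4}&-\frac{35\pi^2}{1024j^8}-\frac{5\pi^4}{3072j^6}\\[3pt]
j\ \text{odd}&0&\frac{\pi^2}{48j^2}
\end{array}
\eeq
These are the only entries needed below. They give $Z_{k,N}=\sum_l\FP[\mu_kh_{k,N}-{\rm const}]$, which consists of powers of $\pi^2$ alone.

Equation~\eqref{FP} requires $\mu_k\FP h_{k,N}$ rather than $\FP[\mu_kh_{k,N}]$. The local sum is therefore $Z_{k,N}+{\cal R}_{k,N}$, with
\beq\label{R}
{\cal R}_{k,N}=-\sum_{j\ \rm odd}\FP\big\{[\mu_k(s)-\mu_k(j^2)]\,h_{k,N}\big\}.
\eeq
This is a finite sum, evaluated with $\FP D_j=-1/(4j^2)$ and $\FP D_j^2=3/(16j^4)$. The terms with $k=0$ have only simple poles at even $j>0$, so they do not contribute.

\subsection{Far-zone and horizon terms}

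The terms $T$ and $H$ are of order $y^{1+j/2}$ and $y^{1+j}$. Each further factor $\alpha\beta$ costs $y^{3j/2}$. Only finitely many multipoles therefore contribute at a given order.

The first pole of $\Theta(\lambda)$ at $\lambda=j$ has weight $j+3$, and that of $\Theta(-\lambda)$ has weight $l+2$. Below $O(y^{10})$ these poles matter only for $l=1$, and we treat them last.

Let $d=\lambda-j=(L-j)-2aE/L+O(a^2)$. Up to $O(a^2)$,
\beq
\FP\frac Ld=1+aE_j'',\qquad \FP L=j,\qquad \FP(Ld)=-2aE_j,\qquad E_j''=\frac{K(3j^2+4)}{(j^2-4)^3}.
\eeq
Introduce the logarithms
\beq
\ell_m=\gamma+\ln(2m\Omega x),\qquad \ell_H=\ln(2\kappa/x),
\eeq
and put $b=\ell_{|m|}-2\sum1/i$ and $S=\sum1/i^2$, both sums running over odd $i\le j$. With primes denoting $\lambda$-derivatives at $\lambda=j$, define
\beq
Q_0={\cal N}\Theta,\quad Q_1=bQ_0+Q_0',\quad Q_2=(\f12b^2+S-\f5{24}\pi^2)Q_0+bQ_0'+\f12Q_0'',\quad \hat Q=Q_0-\frac{2aE_j}jQ_1 .
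\eeq
Expanding Eq.~\eqref{T} in $d$ gives, up to relative $O(a^2)$,
\begin{align}
{\rm Re}\FP T&=-\frac{\omega^{j+1}x^{j-1}}{(j!!)^2}\Big\{4\big[(1+aE_j'')Q_0+jQ_1-2aE_jQ_2\big]+\pi\omega\big[(1+\f43\pi^2a)E_j+\f12aG_j\big]\hat Q\Big\},\label{ReT}\\
{\rm Im}\FP T&=\frac{j\,\omega^jx^{j-1}}{(j!!)^2}\,e^{2\pi\omega}(1-\f23\pi^2a)\,\hat Q .\label{ImT}
\end{align}
We need these for $l\le6$, with $\Theta$ through weight $6-l$.

Similarly, let $\Theta_-(\lambda)=\Theta(-\lambda)$ and $b_H=\ell_H-2\sum_{i=l+1}^j1/i$. Equation~\eqref{H} gives, up to relative weight three,
\beq\label{FPH}
\FP H=\frac{2^{j-1}l!^4}{j!^2}\frac{\kappa^{j-1}}{x^{j+1}}\Big\{ij\omega(1+\kappa)^2\Theta_--a\kappa E_j\Theta_--4a(1+K)\big[(1+jb_H)\Theta_-+j\Theta_-'\big]\Big\}.
\eeq
We need this for $l=1$ through weight two, and for $l=2$ at leading order.

It remains to treat the mixed terms and the poles of $\Theta$. For $l=1$, up to factors that do not affect the orders kept,
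\beq
\alpha\beta=\f19\omega^3\kappa^3\big(ie^{\pi\epsilon}+\f12\pi d-2\epsilon/d\big)\big(i(\epsilon+\tau)+\f12d-2\epsilon\tau/d\big).
\eeq
The real finite part of $2\alpha\beta$ is $-\f29\kappa^3\omega^3[2\epsilon+\tau+\pi\epsilon(\epsilon+2\tau)]$.

The leading poles are $t_{2,3}(-\lambda)\simeq8/(3d)$ and $t_{1,-3}(\lambda)\simeq8K(1+K)/(3d)$. They multiply the $\tan\pi\nu$ terms of $H$ and $T$, and give $\f49\kappa^3\omega^4/x$ and $\f49\pi K(1+K)\omega^5/x$. The residues of $\Theta(\pm\lambda)$ solve Eq.~\eqref{rec} with integer $N$, so both come multiplied by the local series at $s=9$. With $\sigma=K(1+\kappa)^2$, the three contributions add up to
\beq\label{mixed}
-\frac{2\sigma\omega^4}{9x}(1+2\pi\omega)\Big[1+\f25ax^2+ax+\frac{3K}{5x^2}-\f6{35}a^2x^4\Big].
\eeq

The only other terms of Eq.~\eqref{split} below $O(y^{10})$ are $\alpha^2\beta R_+^2$ and $\alpha\beta^2R_-^2$ for $l=1$, and $\alpha\beta R_+R_-$ for $l=2$. At those orders their real parts carry a factor $d$ and no pole, so their finite parts vanish. All the terms discussed after Eq.~\eqref{FPH} first affect ${\rm Im}\,h$ at $O(y^{17/2})$, and hence $F_t$ at $O(y^{10})$.

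\subsection{Result}

We add $Z+{\cal R}$ to the $p_{lm}$-weighted sums of Eq.~\eqref{ReT}, the real part of Eq.~\eqref{FPH}, and Eq.~\eqref{mixed}. For example, $h_{2,3}=8D_3-\f83D_1-\f{16}3D_2$ gives $Z_{2,3}=0$ and ${\cal R}_{2,3}=-\f83$, while Eq.~\eqref{ReT} adds $\f{28}9-\f43\ell_1$. The intermediate values at weights 7 and 8 are in Appendix~\ref{B}. We find
\beq\label{main}
\Phi=\sum_{3k-N\le17/2}C_{k,N}\,\Omega^{2k}x^{N-1}+O(y^{10}),
\eeq
where $k$ is an integer or a half-integer, and remainders are understood up to logarithms. Let $P=K(1+K)$. The terms with integer $k$, through $O(y^7)$, are
\begin{align*}
C_{1,1}&=-1,\qquad C_{1,0}=-\f{6+K}{32}\pi^2,\qquad C_{2,3}=\f49-\f43\ell_1,\qquad C_{1,-1}=-1-K,\\
C_{2,2}&=-2-\f{3(8+K)}{512}\pi^2,\qquad C_{3,5}=\f{94}{15}+\f4{15}\ell_1-\f{64}{15}\ell_2,\qquad C_{1,-2}=\f{K^2}{128}\pi^2,\\
C_{2,1}&=-\f52-\f23K-\f{66+15K}{64}\pi^2,\qquad C_{3,4}=-1+\f83\ell_1+\f{405+105K}{1024}\pi^2,\\
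C_{4,7}&=\f{38668}{2205}-\f1{42}\ell_1+\f{256}{105}\ell_2-\f{729}{70}\ell_3,\qquad C_{1,-3}=P(\f19-\f43\ell_H)-\f19\kappa^3E_3,\\
C_{2,0}&=-1-K-\f29\sigma-\f{1868+1022K+65K^2}{512}\pi^2+\f{50688+23232K+2665K^2}{262144}\pi^4,\\
C_{3,3}&=\f72-\f{6038}{3375}K+\f49E_3\ell_1^2-(\f{176}9+\f{2632}{675}K)\ell_1+\f{128}{45}K\ell_2-(\f{113}{64}+\f{3421}{7680}K)\pi^2-\f{16}3\zeta(3),\\
C_{4,6}&=-\f{3718}{135}-\f{64}{135}\ell_1+\f{1024}{45}\ell_2+\f{75600+19075K}{65536}\pi^2,\\
C_{5,9}&=\f{297362}{8505}+\f1{810}\ell_1-\f{256}{405}\ell_2+\f{729}{70}\ell_3-\f{65536}{2835}\ell_4 .
\end{align*}
At $O(y^8)$ they are
\begin{align*}
C_{1,-4}={}&\f3{128}K^2(3+K)\pi^2,\\
C_{2,-1}={}&-\f52-\f{133}{18}K-\f59K^2-\f43P\ell_H-\f19\kappa^3E_3-\f{264+348K+63K^2}{256}\pi^2,\\
C_{3,2}={}&-\f{110}9-\f{25}3K-\f4{45}\sigma-(\f{16}3+8K)\ell_1-(\f{7785}{1024}+\f{3135}{1024}K+\f{3225}{16384}K^2)\pi^2\\
&+(\f{1557}{8192}+\f{11895}{131072}K+\f{181983}{16777216}K^2)\pi^4,\\
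C_{4,5}={}&\f{7365947}{22500}+\f{147302266}{5788125}K-\f4{45}E_3\ell_1^2+\f{256}{75}E_5\ell_2^2+(\f{388}{225}+\f{19723}{23625}K)\ell_1\\
&-(\f{26368}{125}+\f{5736448}{165375}K)\ell_2+\f{2187}{175}K\ell_3-(\f{757529}{102400}+\f{1341619}{716800}K)\pi^2-\f{336}5\zeta(3),\\
C_{5,8}={}&-\f{522392}{3375}+\f{353}{9450}\ell_1-\f{11264}{945}\ell_2+\f{6561}{70}\ell_3+\f{1168650+293265K}{524288}\pi^2,\\
C_{6,11}={}&\f{18419921}{311850}-\f1{23760}\ell_1+\f{1024}{10395}\ell_2-\f{59049}{12320}\ell_3+\f{1048576}{31185}\ell_4-\f{9765625}{199584}\ell_5 .
\end{align*}
At $O(y^9)$ they are
\begin{align*}
C_{1,-5}={}&KP(\f{49}{45}-\f83\ell_H)-\kappa^5(\f{28}{25}+\f{464}{1575}K),\\
C_{2,-2}={}&-(1+K)(2+\f{29}9K)-\f2{15}K\sigma-\f{16}3P\ell_H-\f49\kappa^3E_3-\f{384+10432K+4192K^2+37K^3}{8192}\pi^2\\
&+(\f{297}{4096}K+\f{2187}{65536}K^2+\f{32419}{8388608}K^3)\pi^4,\\
C_{3,1}={}&\f{1685}{18}+\f{602}9K+\f{631}{135}K^2-\f29\sigma-(\f43+\f{32}3K+\f{92}{45}K^2)\ell_1-\f{64}{135}K^2\ell_2\\
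&-(\f{22109}{384}+\f{17177}{512}K+\f{42709}{13824}K^2)\pi^2+(\f{1557}{512}+\f{5709}{4096}K+\f{41919}{262144}K^2)\pi^4,\\
C_{4,4}={}&\f{11873}{450}+\f{681823}{10125}K+\f4{105}\sigma-\f89E_3\ell_1^2+(\f{1952}{45}+\f{7304}{675}K)\ell_1-(\f{512}{15}+\f{8704}{135}K)\ell_2+\f{32}3\zeta(3)\\
&+(\f{142493}{8192}+\f{2406413}{491520}K+\f{15575}{262144}K^2)\pi^2+(\f{619137}{4194304}+\f{2391111}{33554432}K+\f{18455635}{2147483648}K^2)\pi^4,\\
C_{5,7}={}&\f{995560819411}{486202500}+\f{490178124712}{3281866875}K+(\f{57}{1225}+\f{82}{6615}K)\ell_1^2-\f{1024}{525}E_5\ell_2^2+\f{6561}{490}E_7\ell_3^2\\
&+(\f{3491}{2315250}-\f{160654}{2083725}K)\ell_1+(\f{11168768}{165375}+\f{69815296}{3472875}K)\ell_2-(\f{17989533}{17150}+\f{6570558}{42875}K)\ell_3\\
&+\f{262144}{6615}K\ell_4-(\f{67107021}{2508800}+\f{4863264827}{722534400}K)\pi^2-336\,\zeta(3),\\
C_{6,10}={}&-\f{319527734}{643125}-\f{857}{496125}\ell_1+\f{28672}{10125}\ell_2-\f{2187}{25}\ell_3+\f{4194304}{14175}\ell_4+\f{30386664+7611219K}{8388608}\pi^2,\\
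C_{7,13}={}&\f{5488499633}{60810750}+\f1{982800}\ell_1-\f{128}{12285}\ell_2+\f{19683}{14560}\ell_3-\f{4194304}{184275}\ell_4+\f{244140625}{2594592}\ell_5-\f{2519424}{25025}\ell_6 .
\end{align*}
For half-integer $k$ we write $C_{k,N}=\pi c_{k,N}$. Through $O(y^{15/2})$,
\[
c_{5/2,3}=-\f19E_3,\qquad c_{7/2,5}=-\f{182}{75}-\f{968}{1575}K,\qquad c_{7/2,4}=\f29E_3,\qquad c_{9/2,7}=-\f{12847}{2450}-\f{43583}{33075}K .
\]
At $O(y^{17/2})$ and $O(y^{19/2})$,
\begin{align*}
c_{5/2,0}&=-\f49\sigma,\qquad c_{7/2,3}=-\f{482}{45}-\f{544}{135}K-\f{12472}{70875}K^2-\f4{27}E_3\pi^2+\f2{27}E_3^2\ell_1,\\
c_{9/2,6}&=\f{9056}{675}+\f{48256}{14175}K,\qquad c_{11/2,9}=-\f{601403}{66150}-\f{7461191}{3274425}K,\\
c_{7/2,2}&=-\f19(4+6K)E_3-\f8{45}\sigma,\\
c_{9/2,5}&=-\f{1027004}{7875}-\f{8142289}{165375}K-\f{12097478}{3472875}K^2-(\f{3032}{225}+\f{3232}{945}K)\pi^2-\f2{135}E_3^2\ell_1+\f{256}{375}E_5^2\ell_2,\\
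c_{11/2,8}&=\f{501991}{9450}+\f{6630061}{496125}K,\qquad c_{13/2,11}=-\f{1458865}{104544}-\f{1308670481}{374594220}K .
\end{align*}
All coefficients not listed vanish.

The field $\psi^{\rm reg}=z\Phi$ follows through 9.5PN order on inserting Eq.~\eqref{geo}. For instance, in the Schwarzschild case the terms to be added to the series of Ref.~\cite{BCG} are, in decimal form,
\begin{align}
&(-213.284-104.222\ln y+3.29587\ln^2y)\,y^8+(-23.8542+6.72068\ln y)\,y^{17/2}\nonumber\\
&+(656.097-124.703\ln y-12.1549\ln^2y)\,y^9+(-865.233+35.8356\ln y)\,y^{19/2}.
\end{align}

We have compared the highest integer order of Ref.~\cite{BCG}, $O(y^7)$, with Eq.~\eqref{main}. The rational and $\pi^2$ parts agree at $w=0$ and $w=1$. The $\pi^4$, $\zeta(3)$, $\kappa^3$ and $\ln\kappa$ terms agree for all $w$. The half-integer terms of that reference are reproduced at $w=0$.

Equations~\eqref{split}, \eqref{rec}, \eqref{FP} and \eqref{ab} hold to all orders, and so determine the form of every coefficient. The constant $\gamma$ cancels in the Gamma functions of $H$, and enters $T$ only through $\ell_m$. Hence \emph{for $\kappa>0$ every $C_{k,N}$ is a polynomial in $\ell_m$, $\ell_H$, $\pi$ and odd zeta values, with coefficients in $\mathbb Q[\kappa,\kappa^{-1}]$}.

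This explains why Ref.~\cite{BCG} found a residual $\gamma$ at $O(y^7)$ after introducing the eulerlogs of Ref.~\cite{DIN}. That is the order at which the horizon logarithm $\ell_H$, which contains no $\gamma$, first appears.

\section{Components of the self-force}

Equations~\eqref{obs} and \eqref{main} give the conservative component through 10.5PN order:
\beq\label{Fr}
F_r=\frac z2\sum_{3k-N\le17/2}\Omega^{2k}x^{N-2}\Big[N-1+\sum_m\frac\partial{\partial\ell_m}-\frac\partial{\partial\ell_H}\Big]C_{k,N}+O(y^{11}).
\eeq
Equations~\eqref{ImT} and \eqref{FPH} give the dissipative component through 9.5PN order:
\beq\label{Ft}
\frac{F_t}z=\sum_{l=1}^6\sum_{m\ne0}p_{lm}\frac{j\,\omega^{j+1}x^{j-1}}{(j!!)^2}\,e^{2\pi\omega}\big[(1-\f23\pi^2a)\hat Q\big]_{6-l}
+\frac{\sigma\Omega^2}{3x^4}\Big(1+\Omega^2x^2+4\Omega^2x+\frac{2K}{x^2}\Big)+O(y^{10}).
\eeq
The subscript denotes truncation at that weight. After multiplication by $z^2$, the two terms on the right are the energy fluxes to infinity and into the horizon.

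Table~\ref{tab} compares Eq.~\eqref{Fr} with published numerical values. For $Q=0$, the relative errors of the series of Ref.~\cite{BCG} are $6\times10^{-4}$ at $y=1/50$ and $9\times10^{-3}$ at $y=1/20$. Part of our gain comes from leaving $x$ and $z$ unexpanded: cut at the old order, Eq.~\eqref{Fr} has errors $1.2\times10^{-4}$ and $1.2\times10^{-3}$.

For $Q=0$ and $y=1/20$, Eq.~\eqref{Ft} gives $F_t=2.15157\times10^{-6}$, against $2.15159\times10^{-6}$ in Ref.~\cite{CVW}.

\begin{table}[h]
\caption{The radial force from Eq.~\eqref{Fr}, and the numerical values of Refs.~\cite{Hikida,CVW}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$Q$&$y$&Eq.~\eqref{Fr}&numerical&relative error\\\hline
0&1/50&$6.346789\times10^{-9}$&$6.346791\times10^{-9}$&$4\times10^{-7}$\\
0&1/20&$4.93759\times10^{-7}$&$4.93791\times10^{-7}$&$6\times10^{-5}$\\
1/2&1/20&$4.81768\times10^{-7}$&$4.81798\times10^{-7}$&$6\times10^{-5}$\\
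1&1/20&$4.44229\times10^{-7}$&$4.44254\times10^{-7}$&$6\times10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The extremal limit}

Equation~\eqref{H} was expanded in $\tau\propto\omega/\kappa$, so $\kappa=0$ needs its own argument. In that case Eq.~\eqref{rad} is invariant under the Couch-Torrence map $R(x)\to x^{-1}R(1/x)$ \cite{CT}, which exchanges the horizon and infinity. It follows that $\beta=\alpha$.

The horizon and mixed terms then enter $\Phi$ at orders $\omega^4/x^4$ and $\omega^6/x$, and both $\Phi$ and $F_t$ only at $O(y^{10})$. The local and far-zone terms are polynomial in $K$, while Eqs.~\eqref{FPH} and \eqref{mixed} vanish as $\kappa\to0$. Hence Eqs.~\eqref{main}, \eqref{Fr} and \eqref{Ft} also hold at $\kappa=0$. As a check, the symmetry requires $C_{1,1}=C_{1,-1}$, $C_{2,1}=C_{2,-1}$ and $C_{2,2}=C_{2,-2}$ at $K=0$, and these relations hold.

At the next order the limit fails. By Eq.~\eqref{ab}, a term of $\beta$ containing $\tau^i$ carries the factor $\kappa^{j-i}$, possibly with logarithms. At $O(y^{10})$ only $l=1$ can have $i\ge j$, and it does so in three places:
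\begin{enumerate}
\item The $\tau^4$ term of $H$ multiplies $\tan\pi\nu$ and no pole, so its finite part vanishes.
\item The $\tau^3$ term of $\alpha\beta$ has no pole in $d$, so it produces no logarithm and is bounded.
\item The $\cot\pi\nu$ term of $H$ contains $|\Gamma(2+i\tau)|^2\sinh\pi\tau=\pi\tau(1+\tau^2)$. The contribution $-\f43Pa\,\ell_H/x^4$ is therefore multiplied by $1+\tau^2$.
\end{enumerate}
Since $K\tau^2=a(1+K)^2$, the third item gives
\beq
C_{2,-3}=-\f43(1+K)^3\ln\kappa+O(1)\qquad(\kappa\to0).
\eeq
The coefficient of $y^{10}$ in $\psi^{\rm reg}$ thus diverges as $-\f23\ln(1-w)$.

At $\kappa=0$ itself, the symmetry maps $C_{2,3}$ to $C_{2,-3}=\f49-\f43[\gamma+\ln(2\Omega/x)]$. The divergent $\ln\kappa$ is replaced by $\ln\Omega$.

\section{Concluding remarks}

For all $|Q|\le M$, we have added two PN orders to the regularized field and to the dissipative force, and three to the conservative force. The calculation uses one recurrence, two explicit connection coefficients, and a finite sum of residues in place of the sum over multipoles. The same steps apply at any order.

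From 10PN order on, the limits $y\to0$ and $|Q|\to M$ do not commute for the field. An expansion useful near extremality should then keep the Gamma functions of $\tau$ in Eq.~\eqref{ab} unexpanded.

\appendix

\section{Floquet solutions}\label{A}

\subsection{Normalization and exponent}

Write Eq.~\eqref{rad} as $(\Delta R')'=VR$. Varying $V$ gives
\[
[\Delta(R_-\delta R_+'-R_-'\delta R_+)]'=\delta V\,R_+R_- .
\]
Around a circle $|x|>\kappa$ the bracket changes by $2\pi iW\delta\nu$. Hence $\delta\nu$ is the coefficient of $1/x$ in $\delta V\,R_+R_-/W$. Varying $l$ gives the factor $\partial\lambda/\partial L$ in Eq.~\eqref{loc}.

To vary $a$, use
\[
\frac{r^4}\Delta=x^2+4x+6+K+\frac{c_1x+c_0}\Delta,\qquad c_1=4(1+K),\quad c_0=1+6K+K^2 .
\]
With $e_N=\sum_ke_{k,N}a^k$, this yields
\beq\label{dlam}
\frac{\partial\lambda}{\partial a}=-\frac2L\frac{\partial\lambda}{\partial L}\big[e_{-2}+4e_{-1}+6+K+c_1e_1+c_0e_2+Kc_1e_3+\dots\big].
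\eeq
Equation~\eqref{rec} gives
\begin{gather*}
e_{0,-2}=\f12K(1+D_2),\qquad e_{0,-4}=\f38K^2(1+\f54D_2+\f34D_4),\qquad e_{1,2}=2D_2,\qquad e_{1,1}=8D_1,\\
e_{1,-1}=8(1+K)D_1+4KD_2,\qquad e_{1,-2}=(2+12K+\f{135}{64}K^2)D_2+(12K+\f{45}{16}K^2)D_2^2+\f9{64}K^2D_4 .
\end{gather*}
Inserting these in Eq.~\eqref{dlam} gives Eq.~\eqref{EG}. For $K=0$ and $l=1,2$, the result agrees with the $\omega^2$ and $\omega^4$ terms of the Floquet index in Ref.~\cite{DFOR}.

\subsection{Connection coefficients}

Treat Eq.~\eqref{rad} as a perturbation of the Coulomb equation
\[
(x^2R')'+[ax^2+4ax-\nu(\nu+1)]R=0 .
\]
Its solutions are $\varphi_\nu=x^\nu(1+\dots)$, $\varphi_{-\nu-1}$, and the outgoing combination $\varphi_{-\nu-1}+\alpha_0\varphi_\nu$. Kummer's connection formula gives $\alpha_0$.

The operators $1/x$ and $\partial_x$ shift $\nu$ by $0,\pm1$ with rational coefficients. These coefficients are the same for the three solutions, suitably normalized. The perturbed solutions are therefore series $\sum f_n\varphi_{\nu+n}$ with common coefficients and $f_0=1$, as in Ref.~\cite{MST}. If $n(\nu)$ is the coefficient of $x^\nu$ in this series, then $\alpha=\alpha_0A_\infty$ with $A_\infty=n(\nu)/n(-\nu-1)$.

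The same argument applies at the horizon. The unperturbed equation is now hypergeometric, and the perturbation is $a(x^2+4x)$. With $\xi=(x-\kappa)/2\kappa$, the unperturbed ingoing solution is
\[
\xi^{-i(\tau+\epsilon)/2}(1+\xi)^{i(\tau-\epsilon)/2}F(\nu+1-i\epsilon,-\nu-i\epsilon;1-i\epsilon-i\tau;-\xi).
\]
The two connection formulas give
\beq\label{ab}
\alpha=(-2i\omega)^\lambda\frac{\Gamma(-\lambda)\Gamma(\nu+1-i\epsilon)}{\Gamma(\lambda)\Gamma(-\nu-i\epsilon)}A_\infty,\qquad
\beta=(2\kappa)^\lambda\frac{\Gamma(-\lambda)\Gamma(\nu+1-i\epsilon)\Gamma(\nu+1-i\tau)}{\Gamma(\lambda)\Gamma(-\nu-i\epsilon)\Gamma(-\nu-i\tau)}A_H .
\eeq
Both $A_\infty$ and $A_H$ are power series in $a$, with coefficients rational in $\lambda$ and polynomial in $K$.

At first order in $a$, only the perturbation $K\partial_x^2$ affects $A_\infty$. It gives $f_{-2}=-K\nu(\nu-1)/[2(2\nu-1)]$, and so $n(\nu)=1+aK\nu(\nu-1)/[4(2\nu-1)^2]$. Only $ax^2$ affects $A_H$, and it gives the same ratio. Thus, up to $O(a^2)$,
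\beq
A_\infty=A_H=1-\frac{aK\lambda}{2(\lambda^2-4)^2}.
\eeq

The leading coefficients of $x^{\nu+2}$ and $x^{\nu-2}$ in $R_+$ are $-a/[2(\lambda+2)]$ and $-K(\lambda-1)(\lambda-3)/[8(\lambda-2)]$. Therefore, to first order in $a$,
\beq
\frac{R_+^2}{x^{\lambda-1}\Theta}=1+\frac{aK(\lambda-1)(\lambda-3)}{8(\lambda^2-4)},\qquad \frac W\lambda=1-\frac{aK}8\Big[1-\frac{\lambda^2-12}{(\lambda^2-4)^2}\Big].
\eeq
Together with $A_\infty$, these factors combine into $1+aKc(\lambda)$. The reflection and duplication formulas then turn Eq.~\eqref{ab} into Eqs.~\eqref{T} and \eqref{H}.

\subsection{The series $\Theta$}

We use Eq.~\eqref{rec} with $N\to N+\lambda$ and $s=\lambda^2+4aE+O(a^2)$. With $t_{k,0}=\delta_{k0}$ and $v=(\lambda-1)(\lambda-3)$,
\begin{gather*}
t_{k,2k}=-\frac{(\lambda+2k-1)\,t_{k-1,2k-2}}{k(\lambda+k)(\lambda+2k)},\qquad t_{1,1}=-\frac8{\lambda+1},\qquad t_{0,-2}=-\frac{Kv}{4(\lambda-2)},\qquad t_{2,3}=\frac{8(3\lambda+7)}{3(\lambda+1)(\lambda+2)(\lambda+3)},\\
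t_{0,-4}=\frac{K^2v}{64}\Big[\frac v{(\lambda-2)^2}+\frac{(\lambda-5)(\lambda-7)}{(\lambda-2)(\lambda-4)}\Big],\qquad
t_{1,-1}=\frac8{\lambda-1}+\frac{2K(\lambda^3+\lambda^2-\lambda-9)}{(\lambda^2-1)(\lambda-2)},\\
t_{2,2}=\frac{16(2\lambda+3)}{(\lambda+1)^2(\lambda+2)}+\frac{K(\lambda^4+3\lambda^3-11\lambda^2-19\lambda+10)}{8(\lambda-2)(\lambda+2)^3(\lambda+4)},\\
t_{3,5}=-\frac{4(15\lambda^3+145\lambda^2+441\lambda+407)}{15(\lambda+1)(\lambda+2)^2(\lambda+3)(\lambda+4)(\lambda+5)}.
\end{gather*}
The remaining coefficients of weight five are needed only near $\lambda=3$. Up to $O(d^2)$ they are
\begin{align*}
t_{1,-2}&=1+6K+K^2-(1+6K+\f{19}{20}K^2)d,&t_{2,1}&=-\f65-\f{26}{15}K+(\f{47}{50}+\f{701}{450}K)d,\\
t_{3,4}&=-\f{451}{1575}-\f2{5625}K+(\f{30187}{165375}-\f{4057}{3543750}K)d,&t_{4,7}&=\f{202}{165375}-\f{183899}{208372500}d .
\end{align*}

\section{Intermediate values at weights 7 and 8}\label{B}

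The following partial fractions come from Eqs.~\eqref{rec} and \eqref{loc}. The sign $\simeq$ means that simple poles at even $j>0$, which do not contribute, are omitted. At weight 7,
\begin{align*}
h_{1,-4}\simeq{}&\f{123}{512}K^2p_0D_0+(\f{45}4K^2+\f{885}{256}K^3)D_2^2+\f{15}{16}K^3D_2^3+(\f{27}4K^2+\f{111}{64}K^3)D_4^2,\\
h_{2,-1}\simeq{}&-(8+9K)p_0D_0+(\f{304}3K+\f{173}6K^2)D_2^2+8K^2D_2^3+(80+\f{56}3K+\f83K^2)D_1\\
&+(1+K)(192+\f{128}3K)D_1^2+8PD_3,\\
h_{3,2}\simeq{}&(\f{659}2+\f{6817}{64}K+\f{1739}{2048}K^2)D_0-\f34p_0^2D_0^2+(\f{2989}3+\f{1247}4K+\f{7629}{1024}K^2)D_2^2\\
&+(1168+800K+\f{709}8K^2)D_2^3+(288K+\f{141}2K^2)D_2^4+12K^2D_2^5-(\f92K+\f{71}{64}K^2)D_4^2\\
&-\f{1120+208K}3D_1-(\f{2560}3+256K)D_1^2+(32+48K)D_3,\\
h_{4,5}\simeq{}&-\f{407}{900}p_0D_0+(\f{416}{15}+\f{24301}{3150}K)D_2^2+\f{104}{45}KD_2^3-\f{16}5E_4D_4^2+(-\f{80}9+\f{592}{2835}K)D_1+\f{64}{45}E_1D_1^2\\
&+(\f{88}{15}-\f{4336}{7875}K)D_3-\f{32}5E_3D_3^2+(\f{1096}{225}+\f{3536}{14175}K)D_5+\f{32}9E_5D_5^2-\f{16}{375}KD_7,\\
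h_{5,8}\simeq{}&\f{35}{73728}p_0D_0-(\f7{96}+\f{3437}{184320}K)D_2^2-\f7{1152}KD_2^3+\f7{288}E_4D_4^2-\f1{64}E_6D_6^2+\f1{288}E_8D_8^2\\
&+\f{6088}{99225}D_1-\f{344}{1575}D_3+\f{88}{567}D_5-\f8{225}D_7,\\
h_{6,11}\simeq{}&-\f{16}{467775}D_1+\f{16}{72765}D_3-\f{40}{130977}D_5+\f8{40095}D_7-\f8{121275}D_9+\f8{893025}D_{11}.
\end{align*}
At weight 8,
\begin{align*}
h_{1,-5}\simeq{}&KP(\f{184}{45}D_1+\f{48}5D_3+\f{32}9D_5),\\
h_{2,-2}\simeq{}&-(6+\f{119}2K+\f{10515}{256}K^2+\f{13665}{8192}K^3)D_0+\f9{16}Kp_0^2D_0^2+(48+\f{2165}6K+\f{9709}{48}K^2+\f{79821}{4096}K^3)D_2^2\\
&+(296K+256K^2+\f{1225}{32}K^3)D_2^3+(72K^2+\f{165}8K^3)D_2^4+3K^3D_2^5+(\f{27}8K^2+\f{261}{256}K^3)D_4^2\\
&-(1+K)(32+\f{64}3K)D_1+\f{128}3PD_1^2+32PD_3,\\
h_{3,1}\simeq{}&(1240+1027K+\f{8977}{128}K^2)D_0-12p_0^2D_0^2+(\f{1216}3+\f{2138}3K+\f{24205}{216}K^2)D_2^2+(288K+\f{848}9K^2)D_2^3\\
&+16K^2D_2^4+\f3{20}K^2D_4^2-(\f{4600}3+\f{11552}9K+\f{27104}{405}K^2)D_1+(\f{4928}3+\f{256}3K+\f{896}{135}K^2)D_1^2\\
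&+(5632+3072K+\f{2048}9K^2)D_1^3+8(1+6K+K^2)D_3+\f8{81}K^2D_5,\\
h_{4,4}\simeq{}&-(\f{18215}{192}+\f{127547}{4608}K+\f{18467}{98304}K^2)D_0+\f9{64}p_0^2D_0^2-(\f{1201}{12}+\f{37801}{960}K+\f{496531}{221184}K^2)D_2^2\\
&-(292+\f{1724}9K+\f{53305}{2304}K^2)D_2^3-(72K+\f{143}8K^2)D_2^4-3K^2D_2^5\\
&+(\f{3404}{15}+\f{74023}{1080}K+\f{144461}{110592}K^2)D_4^2+(288+148K+\f{11033}{576}K^2)D_4^3-(\f{45}{64}K+\f{1455}{8192}K^2)D_6^2\\
&+(\f{2272}{45}+\f{6304}{405}K)D_1+(\f{1152}5+\f{8704}{135}K)D_1^2-(\f{1424}{15}+\f{176}9K)D_3-64E_3D_3^2+(\f{16}9+\f{272}{81}K)D_5,\\
h_{5,7}\simeq{}&\f{3023}{88200}p_0D_0-(\f{442}{175}+\f{4428911}{6350400}K)D_2^2-\f{221}{1050}KD_2^3+\f{152}{315}E_4D_4^2-\f17E_6D_6^2\\
&+(\f{4456}{4725}-\f{608}{42525}K)D_1-\f{32}{315}E_1D_1^2+(-\f{2456}{1575}+\f{1808}{39375}K)D_3+\f{96}{175}E_3D_3^2\\
&+(\f{536}{14175}-\f{58256}{2083725}K)D_5-\f{32}{63}E_5D_5^2+(\f{20072}{99225}+\f{21904}{2480625}K)D_7+\f{32}{225}E_7D_7^2-\f{32}{25725}KD_9,\\
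h_{6,10}\simeq{}&-\f7{409600}p_0D_0+\f7{61440}(24+\f{739}{120}K)D_2^2+\f7{30720}KD_2^3-\f{E_4}{960}D_4^2+\f{9E_6}{10240}D_6^2-\f{E_8}{2880}D_8^2+\f{E_{10}}{18432}D_{10}^2\\
&-\f{10736}{4465125}D_1+\f{1616}{165375}D_3-\f{2704}{297675}D_5+\f{112}{30375}D_7-\f{32}{55125}D_9,\\
h_{7,13}\simeq{}&\f{32}{42567525}D_1-\f8{1576575}D_3+\f{40}{5108103}D_5-\f{16}{2606175}D_7+\f{16}{5780775}D_9-\f8{11609325}D_{11}+\f8{108056025}D_{13}.
\end{align*}
The sums $Z_{k,N}$ follow from Eq.~\eqref{sums}. Equation~\eqref{R} gives
\begin{align*}
{\cal R}_{2,-1}&=-\f52-\f{21}2K-4K^2,&{\cal R}_{3,2}&=-\f{82+91K}3,&{\cal R}_{4,5}&=-\f{208069}{900}-\f{11866}{2835}K,\\
{\cal R}_{5,8}&=\f{23842453}{198450},&{\cal R}_{6,11}&=-\f{331419947}{19646550},&{\cal R}_{1,-5}&=-\f{97}{45}KP,\\
{\cal R}_{2,-2}&=-(1+K)(2+13K),&{\cal R}_{3,1}&=\f{535}6+\f{256}9K-\f{1618}{405}K^2,&{\cal R}_{4,4}&=\f{623}{30}-\f{41779}{405}K,\\
{\cal R}_{5,7}&=-\f{54322403}{56700}-\f{486167476}{52093125}K,&{\cal R}_{6,10}&=\f{1188108322}{4465125},&{\cal R}_{7,13}&=-\f{2897472947}{133783650}.
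\end{align*}
Finally, we list the rational parts of the coefficient of $a^kx^{N-1}$ in Eq.~\eqref{ReT}, for $l=1,2,\dots$ in turn. Each is to be multiplied by $\mu_k(j^2)$.
\begin{align*}
(2,-1):\ &\f13K^2\\
(3,2):\ &\f{136}9+22K\\
(4,5):\ &-\f{2938}{1125}-\f{413734}{275625}K;\quad\f{49322}{16875}+\f{18596498}{52093125}K;\quad-\f{838}{91875}K\\
(5,8):\ &-\f{781}{7350};\quad\f{29243}{595350};\quad-\f{2801}{330750}\\
(6,11):\ &\f{83051}{756392175};\quad-\f{45106}{453835305};\quad\f{47438}{972504225};\quad-\f{49264}{3781960875};\quad\f{50804}{34037647875}\\
(3,1):\ &\f{40}9+\f{340}9K+\f{4511}{675}K^2;\quad\f{167}{6075}K^2\\
(4,4):\ &-\f{22672}{225}-\f{25718}{1125}K;\quad\f{374}{675}+\f{6118}{6075}K\\
(5,7):\ &-\f{1544936}{5788125}+\f{36950552}{260465625}K;\quad-\f{3587674}{17364375}-\f{172909952}{3281866875}K;\quad\f{10422794}{121550625}+\f{440770402}{49228003125}K;\quad-\f{16706}{72930375}K\\
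(6,10):\ &\f{777779}{156279375};\quad-\f{1398319}{468838125};\quad\f{1733}{1913625};\quad-\f{3592}{31255875}\\
(7,13):\ &\f1{45045}\times\big(-\f{561199}{4729725};\ \ \f{605243}{5108103};\ \ -\f{1267114}{18243225};\ \ \f{1311314}{52026975};\ \ -\f{674312}{127702575};\ \ \f{690692}{1404728325}\big)
\end{align*}

\end{document}
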